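\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\dd{\mathrm{d}}
\def\mean{\mathsf{E}}
\def\pr{\mathsf{P}}
\def\cf#1{\mathbf{1}\{#1\}}
\def\rx{\varepsilon}
\def\ee{\mathbf{e}}
\def\uu{\mathbf{u}}
\def\dunif{\mathrm{Unif}}
\def\dexp{\mathrm{Exp}}
\newenvironment{proc}[1]{\par\medskip\noindent\hrulefill\par\noindent#1
\begin{enumerate}[topsep=.3ex,itemsep=0em,parsep=.25ex]}
{\end{enumerate}\vspace{-.5em}\noindent\hrulefill\par\medskip}

\begin{document}
\begin{center}
\large\textbf{On exact sampling of the first passage event of an arbitrary\\ L\'evy process from its increments}\\[1.5ex]
\normalsize Claude. Autonomous unpublished manuscript
\end{center}

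\begin{abstract}
We show that, unless a real L\'evy process creeps, its first passage event can be sampled exactly whenever its increments and jumps can. A single procedure returns the passage time and the positions just before and at the passage, for every L\'evy process and every continuous boundary. Nothing is assumed about variation, symmetry, scaling or moments, and the marginal laws may be singular. If the tails of the increments can be sampled at unit cost, then for a constant level the expected cost is at most an absolute constant times the expected number of dyadic scales visited by the distance to the level. The creeping event cannot be included without further information on the process. The main tool is an exact sampler, valid with or without creeping, for the position at a fixed time together with the indicator that a level has been crossed.
\end{abstract}

\section{Introduction}
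For many L\'evy processes $X$, the value $X(t)$ at a fixed time is easy to sample. The first passage event is much harder, because it depends on the whole path and is not determined by finitely many increments. Chi \cite{chi12} gave an exact method for a wide family of processes with bounded variation. It requires a carrier subordinator whose own first passage event is tractable, and it leaves open what can be done for a general process.

To our knowledge, later exact methods all rely on special structure. They cover subordinators whose small jumps are those of a tempered stable process \cite{dlq,glm1,glm2,chi25}, symmetric processes embedded in certain subordinated Brownian motions \cite{chi16}, and spectrally positive stable processes \cite{chi18}. For stable processes, the supremum \cite{gmu19} and indicators of barrier crossing \cite{gmu20} can also be sampled exactly. If only the increments are available, the closest result is the stick-breaking algorithm of Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo \cite{gmu22}. It approximates $X(t)$ and its supremum with a geometrically small error, but it is not exact.

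This paper reduces the first passage problem to the fixed time problem. Below, sampling means exact sampling. Let $c$ be continuous on $[0,\infty)$ with $c(0)>0$, let $0<K\le\infty$ be a terminal point, and put
\[
\tau=\inf\{t\ge0: X(t)\ge c(t)\}.
\]
We say that $X$ \emph{creeps} if $\tau$ is finite, $\tau\le K$, and $X$ is continuous at $\tau$. For an arbitrary real L\'evy process we obtain the following.
\begin{enumerate}[label=\arabic*),itemsep=0em]
\item The value $X(t)$ and the indicator that a level has been crossed by time $t$ can be sampled jointly from finitely many increments, provided the level is not an atom of the supremum (Theorem \ref{thm:fixed}).
\item Given also access to the L\'evy triplet, one procedure samples $\tau\wedge K$ and the positions just before and at that time. It stops precisely when $\tau\wedge K<\infty$ and $X$ does not creep. For a constant level, its expected cost has a bound whose constant does not depend on $X$ (Theorem \ref{thm:main}).
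\item For a process that does not creep, the first passage event can therefore be sampled if and only if the increments can (Corollary \ref{cor:iff}). No procedure with the same access to $X$ can cover creeping as well (Proposition \ref{prop:creep}).
\end{enumerate}
Creeping across constant levels is decided by Vigon's integral test \cite{vigon}. It does not occur, for instance, for processes with bounded variation and non-positive drift, which is the two-sided setting of \cite{chi12}, for symmetric processes with no Gaussian part, or for stable processes with positive jumps. The methods of \cite{chi12,chi16,glm1,glm2} do handle creeping within their families, and \cite{chi12,chi16} also treat the exit from an interval, which we do not. Our constants are large and we have not tried to optimize them.

\subsection{Overview of method at a fixed time}
The concave majorant of $X$ on $[0,t]$ consists of countably many faces. Their lengths come from uniform stick-breaking and their heights are independent increments \cite{pub,gm}. The heights add up to $X(t)$, and the positive ones add up to the supremum. We first sample finitely many faces, together with the information that the remaining ones have no unusual height or clustering. This follows the record-breaker technique, as used in \cite{bcd}. It locates the supremum to any desired accuracy.

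The difficulty is to recover $X(t)$ afterwards. The remaining faces now satisfy infinitely many constraints, so their total height is no longer an increment of $X$. One would like to correct this by rejection, but there are no densities to compare. Our solution is to rearrange increments. A true increment differs from the constrained total by finitely many ``bad'' faces. We show that all of them can be hidden inside one long face, with a likelihood ratio that is bounded and can be simulated by exchanging subincrements of equal length. This produces an event, with probability bounded below, on which the constrained total has a law that can be sampled directly. On that event we discard the faces and sample the total afresh. Otherwise we try again with the faces that remain.

Removing a compound Poisson part from a tractable object is the idea behind \cite{chi12}. Resampling on a minorizing event is Nummelin's splitting \cite{nummelin}. Averaging over permutations is used for Bernoulli factories in \cite{np}, and factories are combined with strong approximation in \cite{bz}. The absorption of bad faces, Proposition \ref{prop:absorb}, appears to be new.

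\subsection{Overview of method for the first passage}
We move toward the boundary in steps. Each step is a passage across a \emph{random} level below the boundary. If the level has a triangular density, the law of the step is a sum of two non-negative terms. One is explicit, by a version of Kendall's identity. In the other, a jump of size $v$ has weight at most $1\wedge v^2$, which is integrable against every L\'evy measure. Both terms can be sampled with the fixed time method. The steps end once a jump carries $X$ across the boundary.

\subsection{Organization of the paper}
Section \ref{sec:prelim} sets out the notation, the sampling tasks and the known results that we use. Section \ref{sec:dist} derives the law of a step. Sections \ref{sec:fixed} and \ref{sec:fpe} give the procedures and prove their validity. Section \ref{sec:issues} examines the assumptions, and Section \ref{sec:stable} applies the results to stable and related processes. Two estimates are proved in the Appendix.

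\section{Preliminaries}\label{sec:prelim}
Let $X$ be a real L\'evy process with $X(0)=0$ and $X\not\equiv0$. Denote by $P_t$ the law of $X(t)$, and let $S(t)=\sup_{s\le t}X(s)$ and $R(t)=S(t)-X(t)$. Write $\mean e^{i\lambda X(t)}=e^{-t\psi(\lambda)}$, where for each $d>0$,
\[
\psi(\lambda)=-ib_d\lambda+\frac{\sigma^2\lambda^2}2+\int(1-e^{i\lambda x}+i\lambda x\cf{|x|\le d})\,\Pi(\dd x).
\]
The letter $C$ denotes absolute constants, which may change from line to line. Pruitt's function \cite{pruitt} is
\[
h(d)=\frac{\sigma^2}{d^2}+\int\Big(1\wedge\frac{x^2}{d^2}\Big)\Pi(\dd x)+\frac{|b_d|}d>0 .
\]
From the definition, $h(d)\le Ch(d')$ for $d\le d'\le16d$. Split $X$ into its jumps of absolute size greater than $d$, a martingale, and the drift $b_dt$. Kolmogorov's inequality then gives
\begin{equation}\label{eq:max}
\pr\Big\{\sup_{s\le t}|X(s)|>zd\Big\}\le 4t\,h(d)/z^2,\qquad t>0,\ 0<z\le1 .
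\end{equation}
We call $X$ \emph{normalized} if $h(1)=1/4$. For any $d>0$, the process $X(t/q)/d$ with $q=4h(d)$ is normalized. For a normalized process,
\begin{equation}\label{eq:norm}
\pr\Big\{\sup_{s\le t}|X(s)|>z\Big\}\le t/z^2,\qquad t>0,\ 0<z\le1 .
\end{equation}

To \emph{sample a measure} $\mu$ of mass at most 1 means to return a value in a set $B$ with probability $\mu(B)$, and to return nothing with the remaining probability. Our procedures access $X$ only through three tasks.
\begin{enumerate}[label=(\Roman*),itemsep=0em]
\item Given $t>0$, sample $P_t$. The result is called an \emph{increment of length $t$}.
\item Given $d>0$, evaluate $h(d)$ and sample the measure $\cf{v>0}(1\wedge v^2/d^2)\,\Pi(\dd v)/h(d)$.
\item Given $t,d>0$ and $0<z\le1$, sample the measure $\dfrac{z^2}{8t\,h(d)}\,\cf{|x|>zd}\,P_t(\dd x)$.
\end{enumerate}
The measure in (III) has mass at most $1/2$ by \eqref{eq:max}. Task (III) can always be carried out with finitely many calls to (I), as shown in Section \ref{sec:issues}. It is listed separately only for the cost bounds. For normalized $X$ and $d=1$ we denote it by $\textsc{Tail}(t,z)$; it samples $(z^2/2t)\cf{|x|>z}P_t(\dd x)$.

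The \emph{cost} of a procedure is the number of calls to (I)--(III), uniform variables, arithmetic operations, comparisons, and evaluations of elementary functions. A procedure has \emph{bounded cost} if its expected cost is at most $C$, whatever $X$ and the input. We use the following form of Wald's identity without comment. If stages of bounded cost are run in succession, and each is started on the basis of the past, then the expected total cost is at most $C$ times the expected number of stages.

We need four known results.

\emph{Linear Bernoulli factory} \cite{huber}. Let $B>0$ be known, and suppose a coin has unknown probability $p$ of heads, with $Bp\le1/2$. Then an event of probability $Bp$ can be generated with an expected number of flips, and of other operations, at most $C(1+B)$.

\emph{Kolmogorov--Rogozin inequality} \cite{rogozin}. Let $\mathcal Q(Y)=\sup_x\pr\{x\le Y\le x+z\}$ for a fixed $z>0$. For independent $Y_i$, we have $\mathcal Q(\sum Y_i)\le C[\sum(1-\mathcal Q(Y_i))]^{-1/2}$.

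\emph{Wiener--Hopf factorization} \cite[Ch.~VI]{bertoin}, \cite[\S45]{sato}. Let $\ee$ be an independent exponential time with rate $q$. Then $S(\ee)$ and $R(\ee)$ are independent, $R(\ee)$ has the law of $\sup_{s\le\ee}(-X(s))$, and
\begin{equation}\label{eq:spitzer}
\mean e^{-\beta S(\ee)}=\exp\Big\{\int_0^\infty e^{-qt}\,\frac{\dd t}t\int_0^\infty(e^{-\beta y}-1)P_t(\dd y)\Big\},\qquad\beta\ge0 .
\end{equation}
The reciprocal of \eqref{eq:spitzer} is the Laplace exponent of a killed subordinator. (For compound Poisson $X$, this holds because $S(\ee)$ is a geometric sum.)

\emph{Stick-breaking representation.} To \emph{break off a face} from a time $L$ means to sample $u\sim\dunif(0,L)$ and then $\xi\sim P_u$. The face $(u,\xi)$ has length $u$ and height $\xi$, and the time $L-u$ remains. Repeating this forever gives a collection $\omega$ of faces, whose law we denote by $F_L$. By \cite{pub}, and \cite[Theorem 11]{gm} for general $X$, under $F_L$,
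\begin{equation}\label{eq:sb}
\Big(\sum\xi,\ \sum\xi^+,\ \sum\xi^-\Big)\sim(X(L),\,S(L),\,R(L)).
\end{equation}
Let $\nu(\dd u,\dd\xi)=u^{-1}\dd u\,P_u(\dd\xi)$. The first face is a length-biased pick from $\omega$. By induction on $n$, this gives, for $f\ge0$,
\begin{equation}\label{eq:mecke}
\int F_L(\dd\omega)\sum_{J\subset\omega,\ \#J=n}f(J,\omega\setminus J)
=\frac1{n!}\int_{|J|<L}\nu^{\otimes n}(\dd J)\int F_{L-|J|}(\dd\eta)\,f(J,\eta).
\end{equation}
Here and below $\#J$ is the cardinality of $J$ and $|J|$ is its total length.

\section{Distributions of the passage across a random level}\label{sec:dist}
Let $\theta_a=\inf\{t:X(t)>a\}$. Let $A$ be independent of $X$, with density $p(a)=2(1-a)^+$ on $(0,\infty)$. For $v>0$, put
\[
Y_v(t)=\min\{v-R(t),\ 1-S(t)\}.
\]

\begin{theorem}\label{thm:level}
For every Borel $f\ge0$,
\begin{align}
\mean[f(\theta_A,X(\theta_A));\,\theta_A<\infty]
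={}&\int_0^\infty\frac{\dd t}t\int_0^1 2y(1-y)f(t,y)\,P_t(\dd y)\nonumber\\
&+\int_0^\infty\dd t\int_0^\infty\Pi(\dd v)\,\mean\big[f(t,X(t)+v)\,(Y_v(t)^+)^2\big].\label{eq:level}
\end{align}
The event $\{X(\theta_A)\ge1\}$ is charged only by the second term. On this event, the formula remains valid if $f$ also depends on $X(\theta_A-)$, which corresponds to $X(t)$ on the right.
\end{theorem}

\begin{proof}
Let $\ee$ have rate $q$ and let $\beta>0$. By the strong Markov property at $\theta_a$, as in \cite{ak},
\[
\mean[e^{-\beta S(\ee)};\,S(\ee)>a]=\mean[e^{-q\theta_a-\beta X(\theta_a)};\,\theta_a<\infty]\ \mean e^{-\beta S(\ee)} .
\]
Integrating over $a$ and using \eqref{eq:spitzer},
\begin{align*}
\int_0^\infty\mean[e^{-q\theta_a-\beta X(\theta_a)};\,\theta_a<\infty]\,\dd a
&=-\partial_\beta\log\mean e^{-\beta S(\ee)}\\
&=\int_0^\infty\frac{\dd t}t\int_0^\infty ye^{-qt-\beta y}P_t(\dd y).
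\end{align*}
Inverting the transform gives the classical two-sided form of Kendall's identity,
\begin{equation}\label{eq:kendall}
\int_0^\infty\pr\{\theta_a\in\dd t,\,X(\theta_a)\in\dd y\}\,\dd a=\frac yt\,P_t(\dd y)\,\dd t,\qquad t,y>0 .
\end{equation}
On the left of \eqref{eq:level}, write $p(a)=p(X(\theta_a))+[p(a)-p(X(\theta_a))]$. By \eqref{eq:kendall}, the first summand gives the first term, and it vanishes if $X(\theta_a)\ge1$. The second summand vanishes unless $S(t-)\le a<X(t)$ at the jump time $t=\theta_a$. For $0\le s<y$,
\[
\int_s^y[p(a)-p(y)]\,\dd a=\big((y\wedge1-s)^+\big)^2 .
\]
So the second summand contributes $\mean\sum_tf(t,X(t))\,((X(t)\wedge1-S(t-))^+)^2$. The compensation formula turns this into the second term, whether or not $f$ also depends on $X(t-)$.
\end{proof}

The next lemma is needed only for the cost bounds. It is proved in the Appendix.

\begin{lemma}\label{lem:wh}
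1) For $\rx>0$, $\ \mean\int_0^\infty\cf{S(t)\le\rx,\ X(t)\ge-\rx}\,\dd t\le C/h(2\rx)$.

2) Let $X$ be normalized, and let $X$, $\ee\sim\dexp(1)$ and $U\sim\dunif(0,1)$ be independent. Then
\[
\int_0^\infty(1\wedge v^2)\,\Pi(\dd v)\ \mean\log^+\frac1{|Y_v(\ee)-(1\wedge v)\sqrt U|}\le C .
\]
\end{lemma}

\section{Sampling at a fixed time}\label{sec:fixed}
In this section $X$ is normalized, $\gamma=1/16$, and $0<L\le2^{-8}$, so that $L^{1-2\gamma}=L^{7/8}\le1/128$. The only property of $X$ that we use is \eqref{eq:norm}.

\subsection{Exposing the faces}
Let $m(L)=\lfloor\log(1/L)\rfloor$, and call $(e^{-j},e^{1-j}]$ the $j$th \emph{bin}. Lengths less than $L$ lie in the bins $j>m(L)$. A set of such lengths, or of faces with such lengths, is \emph{$L$-regular} if each of these bins holds at most $3(j-m(L))$ of them. A face $(u,\xi)$, or an increment $\xi$ of length $u$, is \emph{bad} if $|\xi|>u^\gamma$. Put
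\[
B_u(\dd\xi)=\cf{|\xi|>u^\gamma}P_u(\dd\xi).
\]
By \eqref{eq:norm}, $B_u$ has mass at most $u^{7/8}$. Hence by \eqref{eq:mecke} there are finitely many bad faces w.p.~1.

A collection of faces is \emph{$L$-tame} if it is $L$-regular and has no bad face. Let $p_L$ be the probability of this event under $F_L$, and let $G_L$ be $F_L$ conditioned on it. An $L$-tame collection satisfies
\begin{equation}\label{eq:tame}
\sum|\xi|\le\sum_{i\ge1}3i\,e^{-\gamma(m(L)+i-1)}\le900\,L^\gamma .
\end{equation}
Suppose that $\eta$ is $L'$-regular and $\#E\le3(m(L')-m(L))$. The bins $j\le m(L')$ contain no face of $\eta$, and each later bin contains at most $3(j-m(L))$ faces of $E\cup\eta$. Therefore,
\begin{equation}\label{eq:merge}
E\cup\eta\text{ is $L$-regular if and only if $E$ is.}
\end{equation}

A \emph{defect} in bin $j$ is either a bad face in that bin or a set of $n_j=3(j-m(L))+1$ faces in that bin. Thus a collection is tame if and only if it has no defect. Let $\nu_j$ be the restriction of $\nu$ to bin $j$, which is a probability measure. Define a measure on defects by
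\[
\Lambda=\cf{u<L}\,\frac{\dd u}u\,B_u(\dd\xi)+\sum_{j>m(L)}\frac{\nu_j^{\otimes n_j}}{n_j!}.
\]
To sample the first part, sample $u$ from $2u^{-1/8}\dd u$ on $(0,L)$ and call $\textsc{Tail}(u,u^\gamma)$. This proposal and the second part have total mass at most $1/56+\sum_{i\ge1}1/(3i+1)!<1/4$. So $\Lambda$ can be sampled at bounded cost.

In the following procedures, $E$ is the list of \emph{exposed} faces and $L'=L-|E|$ is the \emph{hidden time}.

\begin{proc}{$\textsc{Search}(L)$}
\item Sample $J$ from $\Lambda$. If nothing is returned or $|J|\ge L$, output ``tame''. Otherwise let $j$ be the bin of $J$.
\item Starting from $E=J$, break off faces from $L'$ until $L'\le e^{-j}$.
\item If $E$ has no defect in the bins before $j$, output $E$ with probability $1/k$, where $k$ is its number of defects in bin $j$. In all other cases output ``tame''.
\end{proc}

\begin{proc}{$\textsc{Explore}(L)$, starting from $E=\emptyset$}
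\item Break off faces from $L'$ until $1\le\#E\le3(m(L')-m(L))$.
\item Run $\textsc{Search}(L')$. If it outputs ``tame'', output $(E,L')$. Otherwise append its output to $E$ and go to step 1.
\end{proc}

Finally, $\textsc{Advance}(L)$ repeats $\textsc{Explore}(L)$ until $E$ is $L$-tame, and outputs $(E,L')$.

\begin{lemma}\label{lem:explore}
We have $p_L\ge3/4$, and the three procedures have bounded cost. Let $(E,L')$ be the output of \textsc{Explore} or \textsc{Advance}, and given the run, let $\eta\sim G_{L'}$. Then $m(L')>m(L)$, and $E\cup\eta$ has law $F_L$ or $G_L$, respectively. This holds jointly with the first face of $E$ being the first face broken off.
\end{lemma}

\begin{proof}
Give weight $1/k$ to each of the $k$ defects in the first bin that has any, and weight 0 to all other defects. The weights add up to the indicator that the collection is not tame. (This is the device of Karp and Luby \cite{kl}.) Step 2 of \textsc{Search} exposes all faces in the bins up to $j$, so step 3 accepts $J$ with its weight. By \eqref{eq:mecke}, the output $E$, completed by a sample of $F_{L'}$, follows $F_L$ restricted to collections that are not tame. Hence ``tame'' has probability $p_L$, and $1-p_L$ is at most the mass of $\Lambda$.

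Each break increases $\log(1/L')$ by an $\dexp(1)$ variable, so step 2 takes at most $1+j-m(L)$ breaks on average. Under $\Lambda$, the variable $j-m(L)$ has a uniformly exponential tail. A list of $n$ faces can overfill only the first $n$ bins, so it can be checked in $O(n)$ operations. Thus \textsc{Search} has bounded cost.

It follows that during \textsc{Explore} the hidden faces have law $F_{L'}$ until ``tame'' is output, and law $G_{L'}$ at that point. Each round is the last with probability at least $3/4$. Consider $3\log(L/L')-\#E$. It has i.i.d.\ steps of mean 2 in step 1, which ends at the latest when it reaches 3. It is at least $-3$ when step 1 ends, and step 2 lowers it by at most the number of faces appended. By Wald's identity each round has bounded cost.

By \eqref{eq:merge}, $E\cup\eta$ is $L$-tame if and only if $E$ is. So \textsc{Advance} is rejection sampling with acceptance probability $p_L$.
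\end{proof}

We may now apply \textsc{Advance} to the hidden time again and again. If this goes on forever, the exposed faces form a complete sample of the collection. After each call, given the past, the hidden faces have law $G_{L'}$, and their absolute heights add up to at most $900L'^{\gamma}$. This bound decreases geometrically in the number of calls.

\subsection{Absorbing the bad faces}
Let $r=12$ and $w=L/96$. A \emph{test} is an increment whose length is an independent $\dunif(0,w)$ variable. It \emph{passes} if its absolute value is at most $L^\gamma$. For $t\ge rw=L/8$, generate an increment of length $t$ as the sum of $r$ tests and one more increment. Let $Q_t$ be its law restricted to the event that all the tests pass. Then
\begin{equation}\label{eq:Q}
Q_t*P_u=Q_{t+u}.
\end{equation}

Let $s=\rho L$, where $\rho\le1/96$ is a small absolute constant. Lengths less than $s$ are \emph{short}, and the others are \emph{long}. For short $u$, put
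\[
M=M(u)=\lceil(L/u)^\gamma\rceil,\qquad z=\frac{u^\gamma}{2M+2},\qquad N=\lceil w/u\rceil-1 .
\]
A \emph{cell} is an increment of length $u$, and it is \emph{loud} if its absolute value exceeds $z$. A \emph{block} consists of $M$ cells, and it is \emph{noisy} if one of them is loud. The next lemma, proved in the Appendix, says that whatever the values of the cells, a random arrangement rarely gives both a noisy block and a passed test.

\begin{lemma}\label{lem:perm}
If $\rho$ is small enough, the following holds for every short $u$ and all real $x_0,x_1,\dots,x_{N+M}$. Let $\pi$ be a uniform permutation of $\{1,\dots,N+M\}$, and let $I$ be independent and uniform on $\{0,\dots,N\}$. Then
\[
\pr\Big\{\max_{1\le i\le M}|x_{\pi(i)}|>z,\ \ \Big|x_0+\sum_{i=1}^Ix_{\pi(M+i)}\Big|\le L^\gamma\Big\}\le\frac14\Big(\frac uL\Big)^{1/4}.
\]
\end{lemma}

Fix $\rho$ so small that the lemma holds, $r\rho^\gamma/\gamma\le1$, and every $L$-regular set $\uu$ of short lengths satisfies
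\begin{equation}\label{eq:rho}
\sum_{u\in\uu}u^\gamma\le L^\gamma/4,\qquad\sum_{u\in\uu}(rM(u)+r+1)\,u\le L/8 .
\end{equation}
This is possible because, after division by $L^\gamma$ and $L$ respectively, both sums are at most $C\sum_{i\ge\log(1/\rho)}ie^{-\gamma i}$.

Let $\alpha_u$ and $\beta_u$ be the law of the sum of a block, restricted to the block being noisy and not noisy, respectively. Take a bad cell and $r$ blocks, and look for the first block that is not noisy. This gives
\begin{equation}\label{eq:split}
B_u*P_{rMu}=\mu_u+\kappa_u,
\end{equation}
where
\[
\mu_u=B_u*\beta_u*\sum_{i=1}^r\alpha_u^{*(i-1)}*P_{(r-i)Mu},\qquad\kappa_u=B_u*\alpha_u^{*r}.
\]
The two parts are handled by two procedures. Each outputs an increment, with or without a \emph{mark}. The law of the increment restricted to the event that it is marked is called its \emph{marked law}.

\begin{proc}{$\textsc{Single}(u)$}
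\item Sample an increment $x$ of length $(M+1)u$. If $|x|\le u^\gamma/2$, add an increment of length $(r-1)Mu$, output the sum unmarked, and stop.
\item Discard $x$. Sample $M+1$ cells conditional on their sum exceeding $u^\gamma/2$ in absolute value, by repeating the following until acceptance. Obtain a uniformly chosen cell from $\textsc{Tail}(u,z)$, rejecting if nothing is returned, and obtain the others from $P_u$. If the sum satisfies the condition, accept with probability $1/k$, where $k$ is the number of loud cells.
\item Sample $r-1$ blocks, and sample $i$ uniformly from $\{1,\dots,r\}$. Output the sum of all the cells. Mark it if exactly one cell from step 2 is loud, that cell is bad, and the first $i-1$ blocks are noisy.
\end{proc}

\begin{proc}{$\textsc{Pool}(u)$}
\item Sample $t_0\sim\dunif(0,u)$, an increment $x_0$ of length $t_0$, and cells $x_1,\dots,x_{N+M}$.
\item Keeping these fixed, define a coin as follows. Sample $(\pi,I)$, and declare heads if the event in Lemma \ref{lem:perm} occurs and $t_0+Iu\le w$. Let $W$ be the conditional probability of heads.
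\item Output $x_0+\dots+x_{N+M}$. Using the Bernoulli factory, mark it with probability $W\,(L/u)^{1/4}\,(N+1)u/w$.
\end{proc}

\begin{lemma}\label{lem:pieces}
1) $\textsc{Single}(u)$ outputs an increment of length $(rM+1)u$ with marked law $\frac{M+1}r\mu_u$. It has bounded cost.

2) $\textsc{Pool}(u)$ outputs an increment of length $(N+M)u+t_0\le w+(M+1)u$, at expected cost at most $C(L/u)^{5/4}$. If it is completed to a fixed length $t$ by an independent increment, the marked law of the sum is
\[
(L/u)^{1/4}\int_0^w\frac{\dd y}w\ \alpha_u*\big(\cf{|x|\le L^\gamma}P_y(\dd x)\big)*P_{t-Mu-y}.
\]
\end{lemma}

\begin{proof}
1) Let $D$ be the event that the sum of $M+1$ cells exceeds $u^\gamma/2=(M+1)z$ in absolute value. On $D$ some cell is loud, so $\pr(D)\le(M+1)u/z^2$. One trial in step 2 samples the joint law of the cells restricted to $D$, multiplied by $z^2/[2u(M+1)]$. So step 2 is correct, and the output is an increment.

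If exactly one cell is loud and it is bad, then $D$ occurs. Hence no marks are lost in step 1. Restricted to this pattern, the sum of the $M+1$ cells has law $(M+1)B_u*\beta_u$. Averaging over $i$ gives the marked law.

Steps 2 and 3 are reached with probability $\pr(D)$. So the expected cost is at most $C(1+M^2u/z^2)\le C(1+M^4u^{1-2\gamma})$. This is bounded, since $M\le2u^{-\gamma}$ and $6\gamma<1$.

2) Since $(N+1)u\le2w$, Lemma \ref{lem:perm} shows that the probability in step 3 is at most $1/2$. The factory needs at most $C(L/u)^{1/4}$ flips on average, and each flip costs at most $C(N+M)\le CL/u$. The marked law is $(L/u)^{1/4}(N+1)u/w$ times the law restricted to heads on a single flip. For a single flip, the permuted cells are again i.i.d.\ and their sum is unchanged. Moreover, $y=t_0+Iu$ is uniform on $(0,(N+1)u)$. The formula follows.
\end{proof}

We now combine the two procedures. Let $3L/4\le\ell\le L$. In the next procedure, a mark carries a finite set $\uu$ of short lengths.

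\begin{proc}{$\textsc{Absorb}(L,\ell)$}
\item Sample a Poisson process $\uu_0$ on $(0,s)$ with intensity $r\,\dd u/[(M(u)+1)u]$.
\item With probability $1/2$, choose branch A and set $\uu=\uu_0$. With probability $su_*\,\dd u_*/(2L^3)$ for $0<u_*<s$, choose branch B with the value $u_*$. In that branch, sample a Poisson process $\uu_1$ on $(u_*,s)$ with intensity $\dd u/u$, and set $\uu=\uu_0\cup\{u_*\}\cup\uu_1$.
\item If no branch was chosen, or $\uu$ is not $L$-regular, or in branch B some point of $\uu_0$ exceeds $u_*$, then output an unmarked increment of length $\ell$ and stop.
\item Run $\textsc{Single}(u)$ for each $u\in\uu_0$. In branch A, sample $r$ tests. In branch B, run $\textsc{Pool}(u_*)$ $r$ times, and sample an increment of length $u$ for each $u\in\{u_*\}\cup\uu_1$.
\item Add one more increment to bring the total length to $\ell$, and output the sum $\zeta$. Mark it with $\uu$ if all outputs of \textsc{Single} and \textsc{Pool} are marked, and moreover all the tests pass (branch A) or all the increments indexed by $\{u_*\}\cup\uu_1$ are bad (branch B).
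\end{proc}

By \eqref{eq:rho}, step 4 uses a total length of at most $L/4$, so step 5 is well defined.

\begin{prop}\label{prop:absorb}
The output $\zeta$ has law $P_\ell$. There is an absolute constant $\rx_0\ge1/(2e)$ such that for $n\ge0$ and $L$-regular $\uu=\{u_1<\dots<u_n\}\subset(0,s)$,
\begin{equation}\label{eq:absorb}
\pr\{\text{mark}\in\dd\uu,\ \zeta\in\cdot\,\}=\rx_0\,\frac{\dd u_1}{u_1}\cdots\frac{\dd u_n}{u_n}\ Q_{\ell-|\uu|}*B_{u_1}*\dots*B_{u_n}.
\end{equation}
The procedure has bounded cost, and $\mean\log(L/\min\uu)\le C$, where $\min\uu=L$ if $\uu$ is empty or undefined.
\end{prop}

\begin{proof}
Given their lengths, the summands of $\zeta$ are independent increments, so $\zeta\sim P_\ell$. Apply \eqref{eq:Q} and \eqref{eq:split} to $u_1,u_2,\dots$ in turn, and stop expanding a term as soon as it contains a factor $\kappa$. This gives
\begin{align}
Q_{\ell-|\uu|}*B_{u_1}*\dots*B_{u_n}={}&Q_\bullet*\mu_{u_1}*\dots*\mu_{u_n}\nonumber\\
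&+\sum_{k=1}^nQ_\bullet*\mu_{u_1}*\dots*\mu_{u_{k-1}}*\kappa_{u_k}*B_{u_{k+1}}*\dots*B_{u_n}.\label{eq:tele}
\end{align}
In each term, the index $\bullet$ makes the total length equal to $\ell$. It is at least $L/8$ by \eqref{eq:rho}.

The intensity of $\uu_0$ has total mass $\lambda_0\le r\rho^\gamma/\gamma\le1$, which does not depend on $L$. Let $\rx_0=e^{-\lambda_0}/2$. At each point of $\uu_0$, the factor $r/(M+1)$ in the intensity cancels the factor $(M+1)/r$ in Lemma \ref{lem:pieces}. So branch A contributes $\rx_0\prod(\dd u_i/u_i)$ times the first term on the right of \eqref{eq:tele}.

Consider branch B with $u_*=u_k$. By Lemma \ref{lem:pieces}, the $r$ pools supply $r$ noisy blocks, $r$ passed tests, and a factor $(L/u_k)^{r/4}=(L/u_k)^3$. The density of $\uu_1$ has the normalizing factor $u_k/s$. Since
\[
\frac{su_k}{2L^3}\cdot\frac{u_k}s\cdot\Big(\frac L{u_k}\Big)^3=\frac1{2u_k},
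\]
this case contributes $\rx_0\prod(\dd u_i/u_i)$ times the $k$th term of the sum in \eqref{eq:tele}. This proves \eqref{eq:absorb}.

The process $\uu_0$ is obtained by thinning the intensity $r(u/L)^\gamma\dd u/u$, which has mass at most 1. The additional expected cost of branch B is at most $C\int_0^s(L/u)^{5/4}su\,\dd u/L^3\le C$. The last claim follows by integrating $\log(L/u)$ against the intensity of $\uu_0$ and the law of $u_*$.
\end{proof}

\subsection{Total height of a tame collection}
Denote by $\Sigma(\eta)$ the total height of a collection $\eta$, and by $\Sigma_s(\eta)$ the total height of its short faces. We now sample $\Sigma$ under $G_L$.

\begin{proc}{$\textsc{Close}(L)$}
\item Sample $y\sim\dunif(0,L/4)$. Run $\textsc{Explore}(y)$, and then \textsc{Advance} until the hidden time is at most $s$. Let $t$ and $x$ be the total length and the total height of the long faces.
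\item Sample an increment $x'$ of length $L-t$ as the sum of $r$ tests and one more increment. Sample $V\sim\dunif(L^\gamma/4,L^\gamma/2)$.
\item If the exposed faces are $L$-regular, no long face is bad, all the tests pass, and $|x'|\le V$, output $x+x'$. Otherwise go to step 1.
\end{proc}

\begin{proc}{$\textsc{Total}(L)$}
\item Run $\textsc{Advance}(L)$. Call the first face the \emph{host}, and let $\ell$ be its length. If $\ell<3L/4$, go to step 5.
\item Repeat $\textsc{Absorb}(L,\ell)$ until $|\zeta|\le\ell^\gamma$, and replace the height of the host by $\zeta$. If $\zeta$ is unmarked, go to step 5. Otherwise let $\uu$ be its mark.
\item Sample $V\sim\dunif(L^\gamma/4,L^\gamma/2)$. Let $\eta$ consist of all faces other than the host, whether exposed or hidden. Apply \textsc{Advance} until it is determined whether
\begin{equation}\label{eq:H}
L-\ell+|\uu|\le L/4,\qquad\eta\cup\uu\text{ is $L$-regular},\qquad|\zeta+\Sigma_s(\eta)|\le V .
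\end{equation}
\item If all of \eqref{eq:H} holds, discard the faces, output $\textsc{Close}(L)$, and stop.
\item Output the total height of the exposed faces plus $\textsc{Total}(L')$, where $L'$ is the current hidden time.
\end{proc}

\begin{prop}\label{prop:total}
$\textsc{Total}(L)$ has bounded cost, and its output has the law of $\Sigma$ under $G_L$.
\end{prop}

\begin{proof}
We first identify the output of \textsc{Close}. Its step 1 exposes all the long faces of a sample $\omega$ of $F_y$. Since $m(y)\ge m(L)$, \eqref{eq:merge} shows that $\omega$ is $L$-regular if and only if its exposed faces are. Given all the lengths and the long faces, $\Sigma_s(\omega)\sim P_{y-t}$, and $Q_{L-y}*P_{y-t}=Q_{L-t}$. Put $g(x)=\pr\{|x|\le V\}$. Then one round of \textsc{Close} samples the measure $\chi$ given by
\begin{multline}\label{eq:chi}
\chi(f)=\frac4L\int_0^{L/4}\dd y\int F_y(\dd\omega)\,\cf{\omega\text{ is $L$-regular with no bad long face}}\\
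\times\int Q_{L-y}(\dd x)\,g(x+\Sigma_s(\omega))\,f(x+\Sigma(\omega)).
\end{multline}
The indicator is 1 if $\omega$ is $y$-tame. By \eqref{eq:norm}, the probability that some test fails or $|x'|>L^\gamma/4$ is at most $(1/8+16)L^{7/8}<1/4$. Hence $\chi(1)\ge1/2$. So \textsc{Close} has bounded cost and its output has law $\chi/\chi(1)$.

Next consider \textsc{Total}. In the output of \textsc{Advance}, given everything else, the height of the host follows $P_\ell$ conditioned on not being bad. Step 2 therefore preserves the law $G_L$ of the whole collection. Each of its trials is accepted with probability at least $1/2$.

In step 3, the regularity of $\eta\cup\uu$ is determined once $L'\le\min\uu/e$. Indeed, the bins that meet $\uu$ are then fully exposed, and $\eta$ itself is regular. Once $L'\le s$, the value of $\Sigma_s(\eta)$ is known to within $900L'^\gamma$. Since $V$ is independent of $(\zeta,\eta)$ and has density $4/L^\gamma$,
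\[
\mean\log^+\frac{L^\gamma}{\big|V-|\zeta+\Sigma_s(\eta)|\big|}\le C .
\]
Together with the last claim of Proposition \ref{prop:absorb}, this shows that steps 1--4 have bounded cost.

Let $H$ be the event that \textsc{Close} is called. Under $G_L$, the law of $(\ell,\zeta,\eta)$ is $p_L^{-1}L^{-1}\dd\ell\,P_\ell(\dd\zeta)\,F_{L-\ell}(\dd\eta)$, restricted to tame collections. To include the mark, replace $P_\ell$ by \eqref{eq:absorb}. Let $\nu_b$ be the restriction of $\nu$ to bad short faces. In \eqref{eq:absorb} we can write $\zeta=x+\Sigma(J)$, where $J$ is a set of bad short faces with lengths $\uu$. Thus
\begin{multline*}
\mean[f(\zeta+\Sigma(\eta));H]=\frac{\rx_0}{p_LL}\sum_{n\ge0}\frac1{n!}\int\dd\ell\int\nu_b^{\otimes n}(\dd J)\int F_{L-\ell}(\dd\eta)\int Q_{\ell-|J|}(\dd x)\\
\times\cf{L-\ell+|J|\le L/4,\ \eta\cup J\text{ is $L$-regular},\ \eta\text{ has no bad face}}\\
\times g(x+\Sigma_s(\eta\cup J))\,f(x+\Sigma(\eta\cup J)).
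\end{multline*}
We have omitted the two conditions that tameness imposes on the host, because they follow from the others. First, $\ell\ge3L/4$ while all other lengths are at most $L/4$, so the host is alone in its bin. Second, by \eqref{eq:rho}, $|\zeta|\le V+|\Sigma_s(\eta)|\le3L^\gamma/4\le\ell^\gamma$.

Substitute $y=L-\ell+|J|$ and $\omega=\eta\cup J$. Almost every $\omega$ has exactly one finite subset $J$ of bad short faces such that $\omega\setminus J$ has no bad short face. So by \eqref{eq:mecke} and \eqref{eq:chi},
\[
\mean[f(\zeta+\Sigma(\eta));H]=\frac{\rx_0}{4p_L}\,\chi(f).
\]
Therefore $\pr(H)\ge\rx_0/8$, and given $H$, the total height has exactly the law of the output of \textsc{Close}.

Off $H$, given the run so far, the hidden faces have law $G_{L'}$. So the law of $\Sigma$ under $G_L$ and the law of the output satisfy the same recursion. After $k$ iterations of the recursion, they differ in total variation by at most $(1-\rx_0/8)^k$. Hence they are equal. The expected depth of the recursion is at most $8/\rx_0$, which bounds the cost.
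\end{proof}

\begin{theorem}\label{thm:fixed}
Let $X$ be any normalized L\'evy process and $t>0$. Let $\Phi$ be a function that can be evaluated at unit cost and satisfies $|\Phi(x,y)-\Phi(x',y')|\le|x-x'|+|y-y'|$. Suppose that $\Phi_t=\Phi(S(t),R(t))$ is nonzero w.p.~1. Then $(X(t),\cf{\Phi_t>0})$ can be sampled, using only (I) and (III), by a procedure that stops w.p.~1. Its expected cost is at most
\[
C\big(1+\log^+t+\mean\log^+(1/|\Phi_t|)\big).
\]
In particular, after rescaling, $(X(t),\cf{S(t)\le a})$ can be sampled for every L\'evy process and every $a$ with $\pr\{S(t)=a\}=0$.
\end{theorem}

\begin{proof}
Break off faces from $t$ until the hidden time is at most $2^{-8}$, and run \textsc{Explore}. Let $S_E$ and $R_E$ be the sums of $\xi^+$ and $\xi^-$ over the exposed faces. Apply \textsc{Advance} until $|\Phi(S_E,R_E)|>900L'^\gamma$. By \eqref{eq:sb} and \eqref{eq:tame}, $\Phi(S_E,R_E)$ then has the sign of $\Phi_t$. This happens at the latest when $1800L'^\gamma<|\Phi_t|$, which gives the cost bound. Given the run, the hidden faces have law $G_{L'}$. So the total exposed height plus $\textsc{Total}(L')$ is a sample of $X(t)$, jointly with the sign.
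\end{proof}

\section{Sampling of the first passage event}\label{sec:fpe}
\subsection{A single step}
Let $X$ be normalized and $0<k\le\infty$. Let $A$ be as in Section \ref{sec:dist}, let $\ee\sim\dexp(1)$ be independent of $(X,A)$, and put $\theta=\theta_A\wedge\ee\wedge k$.

\begin{proc}{$\textsc{Step}(k)$. Choose one of the four trials below, with probabilities proportional to $1$, $2\Gamma(\gamma)$, $16/7$ and $1/4$, respectively. Repeat until a trial gives an output.}
\item Sample $\ee$ and set $t=\ee\wedge k$. Sample $A$, and then $(X(t),\cf{S(t)<A})$ by Theorem \ref{thm:fixed}. If the indicator is 1, output $(t,X(t))$.
\item Sample $t$ with density $t^{\gamma-1}e^{-t}/\Gamma(\gamma)$, and sample $y\sim P_t$. If $t<k$, $0<y<1$ and $y\le t^\gamma$, output $(t,y)$ with probability $y(1-y)/t^\gamma$.
\item Sample $t$ with density $\frac78t^{-1/8}$ on $(0,1)$, and call $\textsc{Tail}(t,t^\gamma)$. If it returns $y\in(0,1)$ and $t<k$, output $(t,y)$ with probability $2y(1-y)e^{-t}$.
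\item Sample $t\sim\dexp(1)$, $U\sim\dunif(0,1)$, and $v$ from the measure $4(1\wedge v^2)\Pi(\dd v)$ on $(0,\infty)$. If $v$ is returned and $t<k$, sample $(X(t),\cf{Y_v(t)>(1\wedge v)\sqrt U})$ by Theorem \ref{thm:fixed}. If the indicator is 1, output $(t,X(t)+v)$ together with $y_-=X(t)$.
\end{proc}

\begin{prop}\label{prop:step}
$\textsc{Step}(k)$ has bounded cost. Its output $(t,y)$, together with $y_-$ when $y\ge1$, has the law of $(\theta,X(\theta))$, together with $X(\theta-)$ when $X(\theta)\ge1$.
\end{prop}

\begin{proof}
The events $\{\theta_A\ge\ee\wedge k\}$ and $\{S(\ee\wedge k)<A\}$ agree w.p.~1, and trial 1 samples the target law restricted to this event. On the complement, the target law is given by \eqref{eq:level} with the extra factor $e^{-t}\cf{t<k}$. Trial 2 samples the part $y\le t^\gamma$ of the first term, divided by $2\Gamma(\gamma)$. Trial 3 samples the part $y>t^\gamma$, divided by $16/7$. Since $Y_v(t)\le1\wedge v$, the indicator in trial 4 has conditional mean $(Y_v(t)^+)^2/(1\wedge v^2)$ given the path. So trial 4 samples four times the second term.

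One round therefore samples the target law divided by $1+2\Gamma(\gamma)+16/7+1/4$. Trial 1 has bounded cost by Theorem \ref{thm:fixed}, because $A$ has a bounded density. Trial 4 has bounded cost by Theorem \ref{thm:fixed} and part 2) of Lemma \ref{lem:wh}. Trials 2 and 3 involve only standard samplers \cite{devroye} and one call to (I) or (III).
\end{proof}

\subsection{Passage across a continuous boundary}
Now let $X$ be arbitrary, and let $c$, $K$ and $\tau$ be as in Section 1. We assume that $c$ can be evaluated and comes with a modulus of continuity. By this we mean a function $k(T,D)\in(0,\infty]$, bounded away from 0 on compact subsets of $[0,\infty)\times(0,\infty)$, such that
\[
c(t)\ge c(T)-D/2\quad\text{for }T\le t\le T+k(T,D).
\]
For constant $c$ we take $k\equiv\infty$.

\begin{proc}{$\textsc{Passage}$, starting from $T=x=0$}
\item Set $D=c(T)-x$, $d=D/2$, $q=4h(d)$, and $k=k(T,D)\wedge(K-T)$.
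\item Run $\textsc{Step}(qk)$ for the normalized process $X(\cdot/q)/d$, to get $(t,y)$. If $y\ge1$, set $x_-=x+dy_-$.
\item Update $T\leftarrow T+t/q$ and $x\leftarrow x+dy$.
\item If $x\ge c(T)$, output $(T,x_-,x)$. Otherwise, if $T=K$, output $(K,x,x)$. Otherwise go to step 1.
\end{proc}

\begin{theorem}\label{thm:main}
Let $X\not\equiv0$ be any real L\'evy process, let $c$ be continuous with $c(0)>0$, and let $0<K\le\infty$. Put $\tau'=\tau\wedge K$.

1) The procedure can be coupled with $X$ so that the following holds w.p.~1. It stops if and only if $\tau'<\infty$ and $X$ does not creep, and its output is then $(\tau',X(\tau'-),X(\tau'))$.

2) Let $c\equiv a$, and let $\mathcal N$ be the number of integers $j$ such that $a-X(t)\in(2^{j-1},2^j]$ for some $t<\tau'$. Then the expected cost is at most $C\,\mean\mathcal N$, where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
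1) By Proposition \ref{prop:step} and the strong Markov property, we may take the successive values of $(T,x)$ to be $(T_n,X(T_n))$. Here $0=T_0<T_1<\cdots$ are stopping times in the filtration of $X$, enlarged by the independent levels and exponential clocks. Let $D_n$, $d_n$, $q_n$ and $A_n$ belong to the step that starts at $T_n$. For $T_n\le t<T_{n+1}$,
\[
X(t)\le X(T_n)+d_nA_n<X(T_n)+d_n\le\min_{[T_n,T_{n+1}]}c .
\]
So $T_{n+1}\le\tau'$. If $X(T_{n+1})\ge c(T_{n+1})$, then $T_{n+1}=\tau$, the process jumps at $\tau$, and $y\ge1$, so $x_-=X(\tau-)$. If instead $T_{n+1}=K$ and $X(K)<c(K)$, then $\tau>K$, and $X(K-)=X(K)$ w.p.~1. Thus if the procedure stops, $X$ does not creep and the output is as claimed.

Let $H_n$ be the event that, in the normalized units of the step starting at $T_n$, the level exceeds $1/2$, the clock exceeds $1/8$, and the process stays within $1/2$ of its starting point up to time $1/8$. By \eqref{eq:norm}, $H_n$ has conditional probability at least $\frac14e^{-1/8}\frac12>\frac1{10}$ given the past. On $H_n$, the step either lasts at least $k(T_n,D_n)\wedge(8q_n)^{-1}$ or ends at $K$.

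Suppose that $\tau'<\infty$ and the procedure does not stop. Then $T_n\uparrow T_\infty\le\tau'$ and $D_n\to D_\infty=c(T_\infty)-X(T_\infty-)$. By the conditional Borel--Cantelli lemma, infinitely many $H_n$ occur. If $D_\infty>0$, the durations of these steps are bounded away from 0, which is impossible. Hence $D_\infty=0$. By quasi-left continuity, $X(T_\infty)=X(T_\infty-)=c(T_\infty)$. So $T_\infty=\tau$ and $X$ creeps.

2) Let $N_j$ be the number of steps with $D_n\in(2^{j-1},2^j]$. For such a step, on $H_n$, the distance $a-X$ stays in $(0,2^{j+1}]$ on a time interval of length
\[
\frac1{8q_n}=\frac1{32h(d_n)}\ge\frac1{Ch(2^{j+2})}
\]
starting at $T_n$. These intervals are disjoint and lie before $\tau$. Apply the strong Markov property at the first such $T_n$, and part 1) of Lemma \ref{lem:wh} with $\rx=2^{j+1}$. The expected total length of the intervals is then at most $C\,\pr\{N_j>0\}/h(2^{j+2})$. Hence $\mean N_j\le C\,\pr\{N_j>0\}$. Summing over $j$, the expected number of steps is at most $C\,\mean\mathcal N$. Each step has bounded cost by Proposition \ref{prop:step}.
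\end{proof}

Note that $\mathcal N\le2+\log_2[\sup_{t<\tau'}(a-X(t))/(a-S(\tau'-))]$. So the cost grows at most logarithmically as the path comes close to the level. Also, if $\sigma>0$ or $\Pi$ is infinite, then $P_t$ has no atoms \cite[Theorem 27.4]{sato}. By the compensation formula, no jump then lands exactly on $c$, so a passage by a jump occurs at $\inf\{t:X(t)>c(t)\}$, the time considered in \cite{chi12}.

\section{Sampling issues involved}\label{sec:issues}
Task (III) reduces to (I). Let $p=\pr\{|X(t)|>zd\}$ and $B=z^2/[8th(d)]$, so that $Bp\le1/2$. Each increment gives a coin with probability $p$ of heads. Generate an event of probability $Bp$ by the Bernoulli factory. If it occurs, sample increments until one exceeds $zd$ in absolute value, and return it. Consequently, Theorem \ref{thm:fixed} needs only increments and the scale in \eqref{eq:norm}, and part 1) of Theorem \ref{thm:main} needs only (I) and (II).

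This reduction is slow for small $t$, and we do not claim that it keeps the expected cost finite. Task (III) does have bounded cost if the distribution function of $X(t)$ can be evaluated and inverted. Section \ref{sec:stable} gives another way to carry it out.

\begin{cor}\label{cor:iff}
Suppose (II) is available and w.p.~1, $X$ does not creep across any given constant level. Then $(\tau',X(\tau'-),X(\tau'))$ can be sampled for all constant levels and all $K<\infty$ if and only if $X(t)$ can be sampled for all $t>0$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:main}. Conversely, to sample $X(t)$, sample successive passages across the level one unit above the current position, with terminal point $t$. Since $S(t)<\infty$, the time $t$ is reached after finitely many of them.
\end{proof}

On the creeping event, the proof of Theorem \ref{thm:main} shows that the procedure produces exact samples $(T_n,X(T_n))$ that converge to $(\tau,c(\tau))$. The next result shows that, in general, no procedure can reach the limit.

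\begin{prop}\label{prop:creep}
Let $c\equiv1$ and $K=\infty$. There is no procedure that accesses $X$ only through (I)--(III) and samples $X(\tau)$ for every L\'evy process with $\tau<\infty$ w.p.~1.
\end{prop}

\begin{proof}
Suppose there is one. By the above, we may assume it uses only (I) and (II). Let $X$ be the sum of a symmetric Cauchy process and an independent standard Brownian motion. Because of the Gaussian part, $\pr\{X(\tau)=1\}>0$ \cite[Section VI.4]{bertoin}. Obtain $X^\rx$ by replacing the Brownian motion with a compensated Poisson process with jumps $-\rx$ and rate $\rx^{-2}$. Both processes oscillate, so $\tau<\infty$. Between its Poisson jumps, $X^\rx$ is a Cauchy process with drift, which does not hit points \cite[\S43]{sato}. So the procedure outputs 1 with probability zero for $X^\rx$.

For $d\ge\rx$, task (II) is the same for $X$ and $X^\rx$. The density $g^\rx_t$ of $X^\rx(t)$ converges pointwise to the density $g_t>0$ of $X(t)$ as $\rx\to0$, because the Cauchy density is bounded and continuous. Consider a finite run for $X$, with increments $x_i$ of lengths $t_i$ and calls to (II) at $d_j$. If $\rx\le\min d_j$, its likelihood ratio under $X^\rx$ is $\prod_ig^\rx_{t_i}(x_i)/g_{t_i}(x_i)$, which tends to 1. By Fatou's lemma, the procedure outputs 1 with positive probability for $X^\rx$ when $\rx$ is small. This is a contradiction.
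\end{proof}

\section{Stable and related processes}\label{sec:stable}
Let $c\equiv a$ and $K<\infty$. A simple sufficient condition for $\mean\mathcal N<\infty$, and hence for finite expected cost, is
\begin{equation}\label{eq:cond}
\liminf_{d\downarrow0}\ \Pi(2d,\infty)/h(d)>0 .
\end{equation}
To see this, start at a distance $D\le d_0$ from the level, with $d_0$ small. By \eqref{eq:max}, the process moves by at most $D/2$ up to time $1/[32h(D)]$ with probability at least $1/2$. So by the compensation formula, it jumps across the level before moving by more than $D/2$ with probability at least $\Pi(2D,\infty)/[64h(D)]$, which is bounded below. Hence the number of scales visited below $d_0$ has a geometric tail. Next, cut $[0,K]$ each time $X$ has moved by more than $d_0/4$. The number of pieces has finite mean, and each piece visits a bounded number of scales above $d_0$.

Condition \eqref{eq:cond} holds for strictly stable processes with positive jumps. It also holds, with any drift, for normal inverse Gaussian and Meixner processes and for CGMY processes of index in $[1,2)$.

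For a strictly stable process with index $\alpha\ne1$ and jumps of both signs, all three tasks can be done with elementary functions and constants depending on the parameters. Task (II) is immediate, with $h(d)=h(1)d^{-\alpha}$. The formula of \cite{cms} gives $X(1)$ as an explicit function of independent $W\sim\dexp(1)$ and $\Theta\sim\dunif(-\pi/2,\pi/2)$, which settles (I). It also shows that
\[
|X(1)|^\alpha\le B_0W^{\alpha-1}/(\pi/2-|\Theta|)
\]
for an explicit constant $B_0$. For (III), let $x=zd\,t^{-1/\alpha}$. Sample $W$ from the Gamma law with shape $\alpha$, then $g\sim\dunif(0,B_0x^{-\alpha}W^{\alpha-1})$, and set $\Theta=\pm(\pi/2-g)$ with a fair sign. Return the resulting value of $t^{1/\alpha}X(1)$ if $g<\pi/2$ and $|X(1)|>x$. This samples the tail of $P_t$ multiplied by $\pi x^\alpha/[2B_0\Gamma(\alpha)]$. The multiplier required in (III) is at most $x^\alpha/[8h(1)]$. The ratio of the required multiplier to the available one is thus known and bounded, and it is supplied by the Bernoulli factory as in Section \ref{sec:issues}. So the first passage event of such a process is sampled in a finite expected number of elementary operations.

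\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:wh}]
Let $\ee$ have rate $q$. We first show that
\begin{equation}\tag{A.1}\label{eq:A1}
\pr\{S(\ee)\le\rx\}\,\pr\{R(\ee)\le\rx\}\le Cq/h(\rx).
\end{equation}
Estimates of this type are known for ladder height renewal functions, and we include a proof. Let $\phi(\beta)=1/\mean e^{-\beta S(\ee)}$ and $\hat\phi(\beta)=1/\mean e^{-\beta R(\ee)}$. By Markov's inequality, the left side of \eqref{eq:A1} is at most $e^2/[\phi(1/\rx)\hat\phi(1/\rx)]$. Both functions are Laplace exponents of killed subordinators. Since $2\wedge y\le3(1-e^{-y})$ for $y\ge0$, we get $|\phi(i\lambda)|\le3\phi(1/\rx)$ for $|\lambda|\le1/\rx$, and likewise for $\hat\phi$. By the factorization, for such $\lambda$,
\[
|\psi(\lambda)|\le|q+\psi(\lambda)|=q\,|\phi(-i\lambda)\hat\phi(i\lambda)|\le9q\,\phi(1/\rx)\hat\phi(1/\rx).
\]
Let $h_0=h(\rx)-|b_\rx|/\rx$. Since $1-(\sin y)/y\ge(1\wedge y^2)/7$, the average of $\operatorname{Re}\psi$ over $(0,1/\rx)$ is at least $h_0/7$. Also $|\operatorname{Im}\psi(1/\rx)+b_\rx/\rx|\le h_0$. Hence $h(\rx)\le C\sup_{|\lambda|\le1/\rx}|\psi(\lambda)|$, and \eqref{eq:A1} follows.

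1) If $S(t)\le\rx$ and $X(t)\ge-\rx$, then $S(t)$ and $R(t)$ are both at most $2\rx$. By independence and \eqref{eq:A1},
\[
\int_0^\infty e^{-qt}\,\pr\{S(t)\le\rx,\ X(t)\ge-\rx\}\,\dd t\le C/h(2\rx).
\]
Let $q\downarrow0$.

2) Write $S$, $R$ and $Y_v$ for the values at $\ee\sim\dexp(1)$. Since $\sqrt U$ has a bounded density, for real $y$ and $0<v\le1$,
\[
\mean\log^+\frac1{|y-v\sqrt U|}\le C+\log^+\frac1{|y|\vee v}=C+\int_0^1\cf{|y|<\rx,\ v<\rx}\,\frac{\dd\rx}\rx .
\]
As $\int(1\wedge v^2)\Pi(\dd v)\le1/4$, it suffices to bound
\begin{equation}\tag{A.2}\label{eq:A2}
\int_0^1\frac{\dd\rx}\rx\int_{(0,\rx)}v^2\,\Pi(\dd v)\,\pr\{|Y_v|<\rx\}.
\end{equation}
By the strong Markov property at $\theta_x$, we have $\pr\{x<S\le x+2\rx\}\le\pr\{S\le2\rx\}$ for $x\ge0$. The same holds for $R$, by considering $-X$. If $v<\rx$ and $|Y_v|<\rx$, then $R<2\rx$ or $|S-1|<\rx$. So
\[
\pr\{|Y_v|<\rx\}\le\pr\{R\le2\rx\}+\pr\{S\le2\rx\}.
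\]
By \eqref{eq:norm}, $\pr\{S\le1\}\ge\int_0^1(1-t)e^{-t}\dd t=1/e$. Covering $[0,1]$ by at most $1/\rx$ intervals of length $2\rx$ gives $\pr\{S\le2\rx\}\ge\rx/e$, and likewise for $R$. By \eqref{eq:A1}, each of the two probabilities is therefore at most $C/[\rx h(2\rx)]$. Finally, $\int_{(0,\rx)}v^2\Pi(\dd v)\le4\rx^2h(2\rx)$. So the inner integral in \eqref{eq:A2} is at most $C\rx$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:perm}]
Let $W$ be the probability in question, and let $k$ be the number of $i\ge1$ with $|x_i|>z$. The first event has probability at most $1\wedge[Mk/(N+1)]\le\sqrt{Mk/(N+1)}$. If $k\le2M$, this gives $W\le2M/\sqrt{N+1}$.

Let $k>2M$, and condition on $\pi(1),\dots,\pi(M)$. At least $k/2$ of the other $N$ values exceed $z$ in absolute value. The set $\{\pi(M+1),\dots,\pi(M+I)\}$ can be generated by sampling $p\sim\dunif(0,1)$ and including each of these $N$ indices independently with probability $p$. Given $p$, the Kolmogorov--Rogozin inequality shows that the sum falls in a given interval of length $z$ with probability at most $C/\sqrt{kp(1-p)}$. This bound is integrable in $p$. Since $L^\gamma/z\le4M^2$, the interval $[-L^\gamma,L^\gamma]$ is covered by $8M^2$ intervals of length $z$. So the second event has conditional probability at most $CM^2/\sqrt k$.

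In both cases $W\le CM^{5/2}/\sqrt{N+1}$. Since $M\le2(L/u)^{1/16}$ and $N+1\ge L/(96u)$,
\[
W\le C(u/L)^{11/32}\le C\rho^{3/32}(u/L)^{1/4}.
\]
It remains to choose $\rho$ with $C\rho^{3/32}\le1/4$.
\end{proof}

\end{document}
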